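\documentclass[12pt]{amsart}
\usepackage[letterpaper,hmargin=1.25in,vmargin=1.4in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\tens}{\otimes}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\elw}{\operatorname{elw}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\cores}{\operatorname{cor}}
\newcommand{\SB}{\operatorname{SB}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}

\title[Index reduction over rationally connected varieties]
{On index reduction over rationally connected varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

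\begin{document}

\begin{abstract}
We show that, in characteristic zero, the least dimension of a rationally connected variety whose function field splits a generic division algebra of degree $p^{n}$ and exponent $p^{s}$ is exactly $p^{n}-p^{n-s}$. We also find, up to a base extension of degree prime to $p$, the least dimension needed to lower the index to any given value. Both results come from a computation, valid in every characteristic, of all the Esnault-Levine-Wittenberg indices of the generalized Severi-Brauer varieties of such an algebra. For Severi-Brauer varieties themselves, the computation covers generic algebras with arbitrary indices of tensor powers.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a central division algebra of prime power degree $p^{n}$ over a field $F$, and let $Y$ be a smooth projective $F$-variety. One says that $Y$ \emph{splits} $A$ if the function field $F(Y)$ does. Every algebra is split by a curve of large genus, and a basic problem is to decide how small $Y$ can be when its geometry is restricted. Ho and Lieblich \cite{HL} proved that some torsor under an abelian variety always splits $A$. Answering a question of Clark and Saltman, Reichstein and Scavia \cite{RS} showed that a curve of genus one does not suffice in general, although it does over number fields \cite{AAS}. More generally, one can ask how far the index of $A$ drops over $F(Y)$. For projective homogeneous varieties this is the subject of the index reduction formulas of \cite{SV} and \cite{MPW}.

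We consider these problems for arbitrary rationally connected varieties. Here the Riemann-Roch theorem gives a bound that is logarithmic in the degree of $A$: in characteristic zero, if such a variety lowers the index to $p^{j}$, then $\dim Y\geq (n-j)(p-1)$; see \cite{ELW} and \cite[\S 4]{Kol13}. This is attained when $A$ is a tensor product of algebras of degree $p$. In the other direction, the Severi-Brauer variety $\SB(A)$ is a rationally connected splitting variety of dimension $p^{n}-1$.

Our main application determines the true value in the worst case. For a generic algebra of degree $p^{n}$ and exponent $p^{s}$, a rationally connected variety that lowers the index to $p^{j}$ has dimension at least
\[\big(p^{n}-p^{n-s}\big)-\big(p^{j}-\lceil p^{j-s}\rceil\big).\]
Conversely, for every division algebra of this degree and exponent, a smooth Fano variety of exactly this dimension achieves the reduction. That variety is defined over $F$ when $j=0$, and over an extension of degree prime to $p$ in general.

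The lower bound uses only the equality $\chi(Y,\cO_{Y})=1$, so we study the Euler characteristics of all varieties of a given dimension that lower the index. They are governed by the \emph{Esnault-Levine-Wittenberg indices} $\elw_{d}$ of the generalized Severi-Brauer varieties of $A$. These indices were defined by Koll\'ar \cite{Kol13}, building on \cite{ELW} and on degree formulas such as that of \cite{Zai}. For $\SB(A)$, they were computed in prime degree by Levine \cite[Example 20]{Kol13}, and Euler characteristics of curves on $\SB(A)$ are discussed in \cite[\S 6]{Kol16}. When the exponent equals the index, they can be deduced from Karpenko's computation of the topological filtration \cite{Kar95}. To our knowledge they have not been determined for generic algebras of smaller exponent, where the quotients of this filtration have torsion. We compute all of them.

The proof starts from Karpenko's generators for the topological filtration of a generic Severi-Brauer variety \cite{Kar}. The technique of examining these generators modulo powers of $p$ was used to detect torsion by Karpenko in codimension two, and by Baek \cite{Baek} in higher codimensions. We apply it instead to the Euler characteristic, and then pass to generalized Severi-Brauer varieties by a fibration argument.

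In Section 2 we compute the indices $\elw_{d}$ of every generic Severi-Brauer variety (Theorem \ref{main}). Section 3 contains the consequences for splitting varieties, first the rationally connected ones (Corollary \ref{rcsplit}) and then certain varieties with trivial canonical class (Corollary \ref{ktrivial}). In Section 4 we treat generalized Severi-Brauer varieties (Theorem \ref{mainflag}) and obtain the sharp bound for index reduction (Corollary \ref{reduction}).

Throughout, $p$ is a prime and $v_{p}$ is the $p$-adic valuation. Algebras are central simple, and varieties are integral. We write $\SB(r,A)$ for the variety of right ideals of reduced dimension $r$ in $A$. It has a point over a field $E$ if and only if $\ind(A_{E})$ divides $r$. The characteristic of $F$ is arbitrary unless we say otherwise. In characteristic zero, a variety is called rationally connected if it is geometrically integral and a smooth projective model of it is geometrically rationally connected.

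\section{Euler characteristics on Severi-Brauer varieties}

This section is devoted to the computation of the Esnault-Levine-Wittenberg indices of $\SB(A)$. We prove an upper bound for all algebras (Lemma \ref{upper}) and show that it is an equality for generic ones (Theorem \ref{main}). We begin with the facts that will be used.

Let $X$ be a nonempty proper $F$-scheme and $d\geq 0$. The index $\elw_{d}(X)$ is the greatest common divisor of the integers $\chi(X,\cF)$, where $\cF$ runs over the coherent sheaves whose support has dimension at most $d$. By d\'evissage, it is enough to take the structure sheaves of closed subvarieties of dimension at most $d$. We put
\[e_{d}(X)=v_{p}(\elw_{d}(X)).\]
This is a nonincreasing function of $d$. For a field extension $E/F$ we have
\begin{equation}\label{basechange}
e_{d}(X_{E})\leq e_{d}(X),\quad\text{and}\quad e_{d}(X)\leq e_{d}(X_{E})+v_{p}([E:F])\ \text{ if $E/F$ is finite},
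\end{equation}
as one sees by pulling back and pushing forward sheaves. By \cite[Proposition 8]{Kol13}, if $Y$ is a smooth proper variety and there is a rational map $Y\dashrightarrow X$, then $\elw_{d}(X)$ divides $\elw_{d}(Y)$ for all $d$. In particular, in this situation
\begin{equation}\label{ratmap}
e_{\dim Y}(X)\leq v_{p}(\chi(Y,\cO_{Y})).
\end{equation}

From now on, $A$ denotes a division algebra of degree $N=p^{n}>1$ and exponent $p^{s}$, unless stated otherwise. Set $X=\SB(A)$ and $\alpha(k)=v_{p}(\ind(A^{\tens p^{k}}))$. By \cite[\S 8, Theorem 4.1]{Qui}, extension of scalars to a splitting field identifies $K_{0}(X)$ with the subgroup of
\[K_{0}(\P^{N-1})=\Z[y]/(y^{N}),\qquad y=1-x,\quad x=[\cO(-1)],\]
spanned by the elements $\ind(A^{\tens i})\,x^{i}$. Each of these elements is the class of a vector bundle on $X$ that becomes a direct sum of copies of $\cO(-i)$. Since $y^{i}$ is the class of a linear subspace,
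\begin{equation}\label{chi}
\chi(y^{i})=1\ \text{ for } 0\leq i\leq N-1,\qquad \chi(y^{i})=0\ \text{ for } i\geq N.
\end{equation}

Let $T^{c}(X)\subseteq K_{0}(X)$ be the subgroup generated by the sheaves supported in codimension at least $c$. Thus, for $d\leq N-1$, the index $\elw_{d}(X)$ generates the group $\chi(T^{N-1-d}(X))$. The group $T^{c}(X)$ contains the term $\Gamma^{c}(X)$ of the gamma filtration. By \cite[Proposition 4.1]{Kar}, the abelian group $\Gamma^{c}(X)$ is generated by the elements
\begin{equation}\label{generators}
f_{\beta}=\prod_{k=0}^{s}\frac{p^{\alpha(k)}}{\gcd(\beta_{k},p^{\alpha(k)})}\,\big(1-x^{p^{k}}\big)^{\beta_{k}},\qquad \beta_{k}\geq 0,\quad \sum_{k=0}^{s}\beta_{k}\geq c.
\end{equation}

We next recall Karpenko's generic algebras, whose construction goes back to \cite{SV}. Take a sequence $n=\alpha(0)>\alpha(1)>\dots>\alpha(s)=0$ and a division algebra $B$ of degree and exponent $p^{n}$. Let $\bar{B}$ be the extension of $B$ to the function field of $\prod_{k=1}^{s}\SB(p^{\alpha(k)},B^{\tens p^{k}})$. Then $\ind(\bar{B}^{\tens p^{k}})=p^{\alpha(k)}$ for $0\leq k\leq s$, and
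\begin{equation}\label{filtrations}
T^{c}(\SB(\bar{B}))=\Gamma^{c}(\SB(\bar{B}))\quad\text{for all } c;
\end{equation}
see \cite[Theorem 3.7, Lemma 3.10 and Definition 3.12]{Kar}. We call $A$ \emph{generic} if some extension of scalars that preserves the indices of all tensor powers of $A$ turns $A$ into an algebra $\bar{B}$ of this form.

The answer will be expressed through the following integers. For $i\geq 0$, put
\[c_{i}(A)=\max\big\{\,p^{i-k}\ \big|\ 0\leq k\leq i,\ \ \ind(A^{\tens p^{k}})\text{ divides }p^{i-k}\,\big\},\]
with $c_{i}(A)=0$ if this set is empty. For $0\leq m\leq n$, put
\begin{equation}\label{delta}
\delta_{m}(A)=p^{m}-1-(p-1)\sum_{i=0}^{m-1}c_{i}(A).
\end{equation}
We omit $A$ when it is clear from the context. The definition gives
\begin{equation}\label{carry}
c_{i+1}\geq p\,c_{i}\quad\text{and}\quad c_{\alpha(k)+k}\geq p^{\alpha(k)}.
\end{equation}
For $i<n$ the value $k=0$ is not allowed, so $c_{0}=0$ and $c_{i}\leq p^{i-1}$ for $1\leq i<n$. Consequently,
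\begin{equation}\label{size}
0=\delta_{0}<\delta_{1}<\dots<\delta_{n},\qquad p^{m}-p^{m-1}\leq \delta_{m}\leq p^{m}-1\quad (1\leq m\leq n).
\end{equation}

\begin{example}\label{standard}
$(i)$ Let $B$ be a division algebra of degree and exponent $p^{n}$, for instance the universal division algebra of that degree. For $1\leq s\leq n$, let $D$ be the extension of $B$ to the function field of $\SB(B^{\tens p^{s}})$. By the index reduction formula of \cite{SV}, the algebra $D$ has $\alpha(k)=n-k$ for $k<s$ and $\alpha(s)=0$. For $k<s$, the variety $\SB(p^{n-k},B^{\tens p^{k}})$ has a rational point and is therefore rational. Hence $D$ is generic. We call $D$ a \emph{generic algebra of type} $(n,s)$. For $i<n$ we have $c_{i}(D)=p^{i-s}$ if $i\geq s$, and $c_{i}(D)=0$ otherwise. Thus $\delta_{m}(D)$ equals
\begin{equation}\label{deltams}
\delta(m,s):=p^{m}-\lceil p^{m-s}\rceil=
\begin{cases}
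p^{m}-1&\text{if } m\leq s,\\
p^{m}-p^{m-s}&\text{if } m\geq s.
\end{cases}
\end{equation}
Any division algebra $A$ of degree $p^{n}$ and exponent dividing $p^{s}$ has $c_{i}(A)\geq c_{i}(D)$, and so $\delta_{m}(A)\leq\delta(m,s)$.

\smallskip

$(ii)$ Taking $s=n$ in $(i)$, we see that every division algebra of degree and exponent $p^{n}$ is generic, with $\delta_{m}=p^{m}-1$.
\end{example}

\begin{lemma}\label{upper}
For any $A$ and any $0\leq m\leq n$, we have $e_{\delta_{m}}(X)\leq n-m$.
\end{lemma}

\begin{proof}
Let $I$ be the set of $i<m$ with $c_{i}\neq 0$. For $i\in I$, write $c_{i}=p^{i-k_{i}}$. Then $c_{i}x^{p^{k_{i}}}$ belongs to $K_{0}(X)$, and so does $Nx$. The gamma operations give
\[\gamma_{c_{i}}\big(c_{i}x^{p^{k_{i}}}-c_{i}\big)=\big(x^{p^{k_{i}}}-1\big)^{c_{i}},\qquad \gamma_{N-p^{m}}(Nx-N)=\binom{N}{p^{m}}(x-1)^{N-p^{m}}.\]
Put
\[g=y^{N-p^{m}}\prod_{i\in I}\big(1-x^{p^{k_{i}}}\big)^{(p-1)c_{i}}.\]
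Then $\binom{N}{p^{m}}g$ lies in $\Gamma^{c}(X)\subseteq T^{c}(X)$, where
\[c=N-p^{m}+(p-1)\sum_{i\in I}c_{i}=N-1-\delta_{m}.\]
Modulo $p$, the element $g$ is the power of $y$ with exponent
\[N-p^{m}+(p-1)\sum_{i\in I}p^{i}\leq N-1.\]
By (\ref{chi}), we get $\chi(g)\equiv 1\pmod p$. The lemma follows, since $v_{p}\binom{N}{p^{m}}=n-m$.
\end{proof}

The next lemma is the main step. It shows that no generator of the gamma filtration does better than the element just constructed.

\begin{lemma}\label{lower}
Let $1\leq m\leq n$, and let $f_{\beta}$ be an element as in $(\ref{generators})$ with $\sum_{k}\beta_{k}>N-1-\delta_{m}$. Then $\chi(f_{\beta})$ is divisible by $p^{n-m+1}$.
\end{lemma}

\begin{proof}
If $\sum_{k}\beta_{k}\geq N$, then $f_{\beta}=0$. Otherwise, set
\[d=N-1-\sum_{k=0}^{s}\beta_{k},\qquad b=\sum_{k=1}^{s}\beta_{k},\qquad w=N-\beta_{0}=d+1+b,\qquad t=v_{p}(w).\]
By the assumption and (\ref{size}),
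\begin{equation}\label{dsmall}
0\leq d\leq\delta_{m}-1\leq p^{m}-2.
\end{equation}
As $1\leq w\leq N$, we have $\gcd(\beta_{0},N)=p^{t}$. Hence $f_{\beta}=p^{n-t}ag$, where
\[a=\prod_{k=1}^{s}\frac{p^{\alpha(k)}}{\gcd(\beta_{k},p^{\alpha(k)})},\qquad g=y^{\beta_{0}}\prod_{k=1}^{s}\big(1-x^{p^{k}}\big)^{\beta_{k}}.\]
There is nothing to prove if $t<m$. In the two remaining cases we must show that $p^{t-m+1}$ divides $a\chi(g)$.

\smallskip

{\it Case 1:} $t>m$. Let $\Phi=1+x+\dots+x^{p-1}$. We can write $\Phi=y^{p-1}+p\psi$ with $\psi\in\Z[y]$. For $k\geq 1$, the polynomial $1-x^{p^{k}}$ is divisible by $y\Phi$. Therefore $g$ is a multiple of
\[y^{N-1-d}\,\Phi^{b}=\sum_{i=0}^{b}\binom{b}{i}\,y^{N-1-d+i(p-1)}\,(p\psi)^{b-i}.\]
The terms with $i>d$ vanish in $\Z[y]/(y^{N})$. Moreover, by (\ref{dsmall}),
\[b-d=w-1-2d\geq p^{t}-2p^{m}+3=p^{m}(p^{t-m}-2)+3\geq t-m+1.\]
Thus $g$, and with it $\chi(g)$, is divisible by $p^{t-m+1}$.

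\smallskip

{\it Case 2:} $t=m$. Suppose that $a\chi(g)$ is prime to $p$. Then $a=1$, so $p^{\alpha(k)}$ divides $\beta_{k}$ for all $k\geq 1$. Put $S=\sum_{k=1}^{s}p^{k}\beta_{k}$. Since $g\equiv y^{\beta_{0}+S}\pmod p$, it follows from (\ref{chi}) that $S\leq w-1$. Hence $b\leq S/p\leq (w-1)/2$, and so
\[d=w-1-b\geq (w-1)/2.\]
By (\ref{dsmall}), this gives $w<2p^{m}$. As $p^{m}$ divides $w$, we conclude that $w=p^{m}$ and $S<p^{m}$.

For $i\geq 0$, let $u_{i}$ be the sum of the integers $\beta_{k}/p^{\alpha(k)}$ over all $1\leq k\leq s$ with $\alpha(k)+k=i$. By the second inequality in (\ref{carry}),
\begin{equation}\label{digits}
S=\sum_{i}u_{i}p^{i}\quad\text{and}\quad b\leq\sum_{i}u_{i}c_{i}.
\end{equation}
If some $u_{i}$ is at least $p$, replace the pair $(u_{i},u_{i+1})$ by $(u_{i}-p,u_{i+1}+1)$. By the first inequality in (\ref{carry}), this preserves both relations in (\ref{digits}). After finitely many such steps, the $u_{i}$ are the digits of $S$ in base $p$. Since $S<p^{m}$, we obtain $b\leq (p-1)\sum_{i<m}c_{i}$. Therefore $d=p^{m}-1-b\geq\delta_{m}$, which contradicts (\ref{dsmall}).
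\end{proof}

Together, the two lemmas give the main result of this section.

\begin{theorem}\label{main}
Let $A$ be a division algebra of degree $p^{n}>1$, and let $d\geq 0$. Let $m$ be the largest integer such that $0\leq m\leq n$ and $\delta_{m}(A)\leq d$. Then $\elw_{d}(\SB(A))$ divides $p^{n-m}$. If $A$ is generic, then
\[\elw_{d}(\SB(A))=p^{n-m}.\]
\end{theorem}

\begin{proof}
The variety $X=\SB(A)$ has a closed point of degree $p^{n}$, so $\elw_{d}(X)$ is a power of $p$. The first statement now follows from Lemma \ref{upper}.

Let $A$ be generic. We must show that $e_{d}(X)\geq n-m$, and we may assume that $m<n$. Then $d<\delta_{m+1}\leq N-1$. By the first inequality in (\ref{basechange}), we may extend scalars and assume that (\ref{filtrations}) holds for $X$. The group $T^{N-1-d}(X)$ is then generated by elements $f_{\beta}$ with $\sum_{k}\beta_{k}>N-1-\delta_{m+1}$. By Lemma \ref{lower}, applied with $m+1$ in place of $m$, their Euler characteristics are divisible by $p^{n-m}$.
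\end{proof}

The formula is particularly simple when the exponent equals the index, as it does for all algebras over local and global fields.

\begin{corollary}\label{indexp}
Let $A$ be an algebra whose index and exponent are both equal to an integer $M$, not necessarily a prime power. Then for all $d\geq 0$,
\[\elw_{d}(\SB(A))=\frac{M}{\gcd\big(M,\ \lcm(1,2,\dots,d+1)\big)}.\]
\end{corollary}

\begin{proof}
The left side divides $M$. Let $p$ be a prime with $n=v_{p}(M)>0$, and let $A_{p}$ be the division algebra representing the $p$-primary part of $A$. Choose an extension $E/F$ of degree prime to $p$ that splits the other primary parts. Over $E$, there are rational maps in both directions between $\SB(A)$ and $\SB(A_{p})$. By (\ref{basechange}) and \cite[Proposition 8]{Kol13}, we have $e_{d}(\SB(A))=e_{d}(\SB(A_{p}))$. By Theorem \ref{main} and Example \ref{standard} $(ii)$, this number is $n-\min\{n,\lfloor\log_{p}(d+1)\rfloor\}$.
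\end{proof}

\begin{example}
$(i)$ For a generic algebra of degree $8$ and exponent $2$, we have $(\delta_{0},\dots,\delta_{3})=(0,1,2,4)$. The sequence $\elw_{0},\elw_{1},\dots$ therefore begins with $8,4,2,2,1$. A tensor product of three quaternion algebras is split by a product of three conics, so it has $\elw_{3}=1$. Thus the equality in Theorem \ref{main} can fail for algebras that are not generic.

\smallskip

$(ii)$ Let $p=2$, and let $A$ be generic with $(\alpha(0),\alpha(1),\alpha(2))=(4,2,0)$. Then $(c_{0},\dots,c_{3})=(0,0,1,4)$ and $(\delta_{0},\dots,\delta_{4})=(0,1,3,6,10)$. The indices $\elw_{0},\dots,\elw_{10}$ are
\[16,\ 8,\ 8,\ 4,\ 4,\ 4,\ 2,\ 2,\ 2,\ 2,\ 1.\]
\end{example}

\section{Dimensions of splitting varieties}

We now use Theorem \ref{main} to find the least dimension of a rationally connected variety that splits a generic algebra. A variety $Y$ splits $A$ if and only if there is a rational map $Y\dashrightarrow\SB(A)$. Hence (\ref{ratmap}) and Theorem \ref{main} give the following restriction on all splitting varieties.

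\begin{corollary}\label{anysplit}
Let $A$ be a generic algebra of degree $p^{n}$, and let $Y$ be a smooth projective variety that splits $A$. If $t=v_{p}(\chi(Y,\cO_{Y}))$ is at most $n$, then $\dim Y\geq\delta_{n-t}(A)$.
\end{corollary}

For $t=0$, this bound is attained over the base field.

\begin{proposition}\label{fano}
For any division algebra $A$ of degree $p^{n}>1$, the variety $\SB(A)$ contains a smooth, geometrically integral Fano subvariety $Y$ of dimension $\delta_{n}(A)$ with $\chi(Y,\cO_{Y})=1$.
\end{proposition}

\begin{proof}
For each $i<n$ with $c_{i}\neq 0$, write $c_{i}=p^{i-k_{i}}$. Since $\ind(A^{\tens p^{k_{i}}})$ divides $c_{i}$, there is a vector bundle $\mathcal{E}_{i}$ on $\SB(A)$ that becomes $\cO(p^{k_{i}})^{\oplus (p-1)c_{i}}$ over an algebraic closure. Let $\mathcal{E}$ be the direct sum of the $\mathcal{E}_{i}$.

The field $F$ is infinite, because it carries a noncommutative division algebra. So the $F$-points are dense in the affine space of global sections of $\mathcal{E}$. By Bertini's theorem, some section defined over $F$ has a zero scheme $Y$ that is geometrically a smooth complete intersection in $\P^{N-1}$. By (\ref{delta}) and (\ref{size}), its dimension is $\delta_{n}>0$, and hence it is geometrically integral. The degrees of its equations add up to at most $(p-1)\sum_{i<n}p^{i}=N-1$. Therefore $Y$ is Fano by adjunction, and the Koszul resolution gives $\chi(Y,\cO_{Y})=1$.
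\end{proof}

In characteristic zero, smooth Fano varieties are rationally connected, by a theorem of Campana and Koll\'ar-Miyaoka-Mori. Moreover, a smooth projective rationally connected variety has no nonzero regular differential forms of positive degree. See \cite[V.2.13 and IV.3.8]{Kol96} for these facts. By Hodge symmetry, such a variety has $\chi(Y,\cO_{Y})=1$. Applying Corollary \ref{anysplit} to a smooth projective model, and using Proposition \ref{fano}, we obtain the following.

\begin{corollary}\label{rcsplit}
Let $A$ be a generic algebra of degree $p^{n}$ over a field of characteristic zero. The least dimension of a rationally connected variety that splits $A$ is $\delta_{n}(A)$. In particular, it is $p^{n}-p^{n-s}$ if $A$ is of type $(n,s)$.
\end{corollary}

The lower bound applies, for example, to every homogeneous space of a connected linear algebraic group, since such a space is geometrically unirational. Corollary \ref{anysplit} also covers two classes of varieties with trivial canonical class.

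\begin{corollary}\label{ktrivial}
Let $A$ be a generic algebra of degree $p^{n}$ over a field of characteristic zero. Let $Y$ be a smooth projective, geometrically integral variety of dimension $2g>0$ that splits $A$.

$(i)$ If $p$ is odd, the canonical bundle of $Y$ is trivial, and $H^{i}(Y,\cO_{Y})=0$ for $0<i<2g$, then $\dim Y\geq\delta_{n}(A)\geq p^{n}-p^{n-1}$.

$(ii)$ If $Y$ is geometrically an irreducible holomorphic symplectic variety, then $(\dim Y+1)^{2}>p^{n}$.
\end{corollary}

\begin{proof}
In $(i)$ we have $\chi(Y,\cO_{Y})=2$, so Corollary \ref{anysplit} applies with $t=0$. In $(ii)$ we have $\chi(Y,\cO_{Y})=g+1$. Put $t=v_{p}(g+1)$. If $t\geq n$, then $p^{n}\leq g+1$. If $t<n$, then Corollary \ref{anysplit} and (\ref{size}) give
\[2g\geq\delta_{n-t}\geq \frac{p^{n-t}}{2}\geq \frac{p^{n}}{2(g+1)}.\]
In both cases $p^{n}\leq 4g(g+1)<(2g+1)^{2}$.
\end{proof}

\section{Generalized Severi-Brauer varieties and index reduction}

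In this last section we compute the indices $\elw_{d}$ of the varieties $\SB(p^{j},D)$ for a generic algebra $D$ of type $(n,s)$, and deduce the bound for index reduction. The lower bound is reduced to Theorem \ref{main} by the following d\'evissage, which is similar to the arguments in \cite[\S 1]{Kol13}.

\begin{lemma}\label{fibration}
Let $X$ and $Z$ be nonempty proper $F$-schemes, and let $c\geq 0$. Assume that $e_{c}(X_{F(z)})=0$ for every point $z\in Z$. Then $e_{d+c}(X)\leq e_{d}(Z)$ for all $d\geq 0$.
\end{lemma}

\begin{proof}
Put $e=e_{d+c}(X)$. We show, by induction on $\dim W$, that $p^{e}$ divides $\chi(W,\cO_{W})$ for every closed subvariety $W\subseteq Z$ of dimension at most $d$.

Let $z$ be the generic point of $W$. By assumption, $X_{F(z)}$ has a closed subvariety $V$ of dimension at most $c$ whose Euler characteristic $u=\chi(V,\cO_{V})$, taken over $F(z)$, is prime to $p$. The closure $\bar{V}$ of $V$ in $W\times X$ has dimension at most $d+c$. The direct images of $\cO_{\bar{V}}$ on $X$, including the higher ones, are therefore supported in dimension at most $d+c$. It follows that $p^{e}$ divides $\chi(\bar{V},\cO_{\bar{V}})$.

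Now let $\pi\colon\bar{V}\to W$ be the other projection. By flat base change, the class $\sum_{i}(-1)^{i}[R^{i}\pi_{*}\cO_{\bar{V}}]$ has rank $u$ at $z$. In the Grothendieck group of coherent sheaves on $W$, it thus differs from $u[\cO_{W}]$ by an integral combination of structure sheaves of proper closed subvarieties of $W$. By the induction hypothesis,
\[u\,\chi(W,\cO_{W})\equiv\chi(\bar{V},\cO_{\bar{V}})\equiv 0\pmod{p^{e}}.\]
As $u$ is prime to $p$, this completes the induction.
\end{proof}

For the upper bound, we construct Fano varieties inside Weil restrictions of Severi-Brauer varieties. We write $R_{K/F}$ for the Weil restriction along a finite separable extension $K/F$.

\begin{lemma}\label{weil}
Let $s\geq 1$ and $0\leq j<m$, and put $r=\min\{j,s\}$. Let $A$ be an $F$-algebra of index $p^{m}$ and exponent dividing $p^{s}$. Assume that there are separable extensions $F\subseteq K'\subseteq K$ with
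\[[K':F]=p^{j-r},\qquad [K:K']=p^{r},\qquad \ind(A_{K})=p^{m-j}.\]
Then there is a smooth, geometrically integral Fano variety $Y$ over $F$ such that
\[\dim Y=\delta(m,s)-\delta(j,s),\qquad \chi(Y,\cO_{Y})=1,\qquad \ind(A_{F(Y)})\leq p^{j}.\]
\end{lemma}

\begin{proof}
Set $q=p^{m-j}$, $l=p^{s-r}$ and $h=\lceil q/l\rceil-1$, so that $hl\leq q-1$. Let $C$ be the division $K$-algebra Brauer equivalent to $A_{K}$. The $K'$-variety $R=R_{K/K'}(\SB(C))$ is a form of $(\P^{q-1})^{p^{r}}$, and the Segre embedding descends to an embedding
\[R\hookrightarrow\SB(\cores_{K/K'}C).\]
The Brauer class of $\cores_{K/K'}C$ is $p^{r}[A_{K'}]$, which is killed by $l$. Hence $\cO(l)$ descends to a line bundle on $\SB(\cores_{K/K'}C)$. Its restriction $\mathcal{L}$ to $R$ is very ample and is a form of $\cO(l,\dots,l)$.

Since $K'$ is infinite, Bertini's theorem provides $h$ sections of $\mathcal{L}$ whose common zero scheme $Y'\subseteq R$ is smooth of codimension $h$. For $1\leq i\leq h$ we have $0<il<q$, so all cohomology groups of $\mathcal{L}^{-i}$ vanish. The Koszul resolution then shows that $H^{0}(Y',\cO_{Y'})=K'$ and that the higher cohomology of $\cO_{Y'}$ is zero. Thus $Y'$ is geometrically integral with $\chi(Y',\cO_{Y'})=1$. Its anticanonical bundle is geometrically the restriction of $\cO(q-hl,\dots,q-hl)$, which is ample.

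Let $Y=R_{K'/F}(Y')$. Geometrically, $Y$ is the product of the $p^{j-r}$ conjugates of $Y'$. It is therefore a smooth, geometrically integral Fano variety with $\chi(Y,\cO_{Y})=1$, and
\[\dim Y=p^{j-r}\big(p^{r}(q-1)-h\big)=p^{m}-p^{j}-p^{j-r}h.\]
If $j\leq s$, then $p^{j-r}h=\lceil p^{m-s}\rceil-1$. If $j\geq s$, then $p^{j-r}h=p^{m-s}-p^{j-s}$. In both cases $\dim Y=\delta(m,s)-\delta(j,s)$ by (\ref{deltams}).

Finally, $Y$ is contained in $R_{K/F}(\SB(C))$. Its generic point gives a point of $\SB(C)$ over the field $K\tens_{F}F(Y)$. This field has degree $p^{j}$ over $F(Y)$ and splits $A$.
\end{proof}

The fields required in Lemma \ref{weil} always exist after an extension of degree prime to $p$. Indeed, let $A$ be a division algebra of degree $p^{n}$, and let $L$ be a separable maximal subfield of $A$. In a Galois closure of $L/F$, let $F_{0}$ be the fixed field of a Sylow $p$-subgroup. Then $LF_{0}$ has degree $p^{n}$ over $F_{0}$ and lies in a Galois $p$-extension of $F_{0}$. So there is a tower
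\begin{equation}\label{tower}
F_{0}\subset F_{1}\subset\dots\subset F_{n}=LF_{0},\qquad [F_{i}:F_{0}]=p^{i}.
\end{equation}
Since $A_{F_{0}}$ is a division algebra with maximal subfield $F_{n}$, we have $\ind(A_{F_{i}})=p^{n-i}$ for all $i$.

\begin{theorem}\label{mainflag}
Let $A$ be a division algebra of degree $p^{n}>1$ and exponent $p^{s}$. Let $0\leq j\leq n$ and $d\geq 0$. Let $m$ be the largest integer such that $j\leq m\leq n$ and $\delta(m,s)-\delta(j,s)\leq d$. Then $\elw_{d}(\SB(p^{j},A))$ divides $p^{n-m}$. If $A$ is generic of type $(n,s)$, then
\[\elw_{d}(\SB(p^{j},A))=p^{n-m}.\]
\end{theorem}

\begin{proof}
Let $Z=\SB(p^{j},A)$. This variety has a point over a maximal subfield of $A$, so $\elw_{d}(Z)$ is a power of $p$. Choose a tower (\ref{tower}) and put $E=F_{n-m}$, so that $\ind(A_{E})=p^{m}$.

If $m=j$, then $Z$ has an $E$-point. If $m>j$, we apply Lemma \ref{weil} over $E$, with $K=F_{n-m+j}$ and $K'=F_{n-m+j-r}$. It gives a smooth projective $E$-variety $Y$ of dimension at most $d$, with $\chi(Y,\cO_{Y})=1$ and a rational map $Y\dashrightarrow Z_{E}$. In either case $e_{d}(Z_{E})=0$ by (\ref{ratmap}). Hence $e_{d}(Z)\leq n-m$ by (\ref{basechange}).

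Now assume that $A$ is generic of type $(n,s)$, and let $X=\SB(A)$. Let $z$ be a point of $Z$, and let $A'$ be the division algebra Brauer equivalent to $A_{F(z)}$. It has degree $p^{j'}$ for some $j'\leq j$, and its exponent divides $p^{s}$. If $j'=0$, then $X_{F(z)}$ has a rational point. If $j'>0$, then Example \ref{standard} $(i)$ gives
\[\delta_{j'}(A')\leq\delta(j',s)\leq\delta(j,s),\]
and we apply Lemma \ref{upper} to the closed subvariety $\SB(A')$ of $X_{F(z)}$. In both cases $e_{\delta(j,s)}(X_{F(z)})=0$. Lemma \ref{fibration} and Theorem \ref{main} now yield
\[e_{d}(Z)\geq e_{d+\delta(j,s)}(X)=n-m.\qedhere\]
\end{proof}

\begin{corollary}\label{reduction}
Let $1\leq s\leq n$ and $0\leq j<n$.

$(i)$ Let $D$ be a generic algebra of type $(n,s)$ over $F$, and let $Y$ be a smooth projective $F$-variety with $\chi(Y,\cO_{Y})$ prime to $p$. If $\ind(D_{F(Y)})\leq p^{j}$, then
\[\dim Y\geq\delta(n,s)-\delta(j,s).\]
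In characteristic zero, this holds for every rationally connected variety $Y$. Both statements remain true over any finite extension of $F$ of degree prime to $p$.

$(ii)$ Let $A$ be any division $F$-algebra of degree $p^{n}$ and exponent $p^{s}$. Over some finite extension $F_{0}/F$ of degree prime to $p$, there is a smooth, geometrically integral Fano variety $Y$ of dimension $\delta(n,s)-\delta(j,s)$ with $\chi(Y,\cO_{Y})=1$ and $\ind(A_{F_{0}(Y)})\leq p^{j}$. If $j=0$, one can take $F_{0}=F$.
\end{corollary}

\begin{proof}
In $(i)$, there is a rational map $Y\dashrightarrow\SB(p^{j},D)$. By (\ref{ratmap}), we have $e_{\dim Y}(\SB(p^{j},D))=0$, and the bound follows from Theorem \ref{mainflag}. For a rationally connected variety, apply this to a smooth projective model. By (\ref{basechange}), an extension of degree prime to $p$ does not change the numbers $e_{d}$.

For $(ii)$, apply Lemma \ref{weil} with $m=n$ to the tower (\ref{tower}). When $j=0$, the lemma applies directly with $K=K'=F$.
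\end{proof}

\begin{remark}
$(i)$ The variety of flags of right ideals of reduced dimensions $r_{1},\dots,r_{k}$ in $A$ admits rational maps to and from $\SB(p^{j},A)$, where $p^{j}=\gcd(r_{1},\dots,r_{k},p^{n})$. Thus Theorem \ref{mainflag} gives the indices $\elw_{d}$ of all flag varieties of a generic algebra of type $(n,s)$.

\smallskip

$(ii)$ We do not know whether the extension $F_{0}$ in Corollary \ref{reduction} $(ii)$ can be avoided when $j>0$. Also, our dimension bounds say nothing about varieties with $\chi(Y,\cO_{Y})=0$, such as torsors under abelian varieties.
\end{remark}

\begin{example}
Assume that $F$ has characteristic zero.

$(i)$ A generic algebra of degree $2^{n}\geq 4$ and exponent $2$ remains a division algebra over the function field of every rationally connected variety of dimension less than $2^{n-2}$. The least dimension of a rationally connected variety that splits it is $2^{n-1}$. For a division algebra that is a tensor product of $n$ quaternion algebras, the index already drops over a conic, and a product of $n$ conics splits the algebra.

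\smallskip

$(ii)$ For a generic algebra of degree $p^{2}$ and exponent $p$, a rationally connected variety that lowers the index has dimension at least $(p-1)^{2}$, and one that splits the algebra has dimension at least $p^{2}-p$. The second bound is attained by an intersection of $p-1$ hypersurfaces of degree $p$ in the Severi-Brauer variety. The first is attained, after an extension of degree prime to $p$, by an intersection of $p-1$ divisors of multidegree $(1,\dots,1)$ in a form of $(\P^{p-1})^{p}$.
\end{example}

\end{document}
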